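\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Mel}{\mathfrak{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
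\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{On the integrality of hypergeometric twists\\ of algebraic power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the coefficients of an algebraic power series remain integral after multiplication by a quotient of Pochhammer symbols. By applying the Cartier operator on the Riemann surface of the series, we obtain a necessary and sufficient condition in terms of its local monodromies. It extends Christol's criterion for hypergeometric series to the twists of all algebraic series. We also decide when the twisted series is algebraic. As an application, we find all the integral normalizations of the one-point $r$-spin intersection numbers by products of Pochhammer symbols. There are exactly nine for $r=5$ and exactly one for $r\geq7$.
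\end{abstract}

\section{Introduction}\label{intro}

We begin with the notions of integrality and of twist that we shall use. A power series $f(x)=\sum_{n\geq0}a_nx^n$ with coefficients in a number field is called globally bounded if all its conjugates converge near the origin and there is an integer $A\geq1$ such that every $A^{n+1}a_n$ is an algebraic integer. By Eisenstein's theorem, a series in $\Qb[[x]]$ which is algebraic over $\Qb(x)$ has this property. For $u_i,v_i\in\QQ\setminus\ZZ_{\leq0}$ $(1\leq i\leq q)$ consider the hypergeometric term
\begin{equation}
h_n=\frac{(u_1)_n\cdots(u_q)_n}{(v_1)_n\cdots(v_q)_n},
\qquad (u)_n=u(u+1)\cdots(u+n-1).
\end{equation}
We call the series
\begin{equation}
f^h(x)=\sum_{n\geq0}a_nh_nx^n
\end{equation}
the twist of $f$ by $h$. If a parameter is shifted by an integer, then $h_n$ is multiplied by a rational function of $n$. To disregard such factors, we say that a series $\sum b_nx^n$ is essentially globally bounded (resp.\ essentially algebraic) if $\sum Q(n)b_nx^n$ is globally bounded (resp.\ algebraic) for some non-zero polynomial $Q$ over $\Qb$.

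For $f=1/(1-x)$ the twists are the classical hypergeometric series, and their arithmetic is well understood. Christol \cite{Chr86} characterized the globally bounded ones (see also Delaygue-Rivoal-Roques \cite{DRR17}), and Beukers-Heckman \cite{BH89} the irreducible algebraic ones (for arbitrary parameters, see F\"urnsinn-Yurkevich \cite{FY24}). For hypergeometric series in several variables, see Beukers \cite{Beu10} and Adolphson-Sperber \cite{AS21}. For a general algebraic series there is no product formula for $a_n$, and it is not clear which denominators of $h_n$ the coefficients can absorb.

A striking case was found by Dubrovin-Yang-Zagier \cite{DYZ23} (see also Zagier \cite{Zag18}). They showed that the one-point $r$-spin intersection numbers $\tau_g$, multiplied by suitable Pochhammer symbols, are the coefficients of an algebraic function. For $r=5$ they found two more normalizations. Namely the series $\sum_n(u_1)_n(u_2)_n\tau_{5n}x^n$ is globally bounded, and even algebraic, for three pairs $\{u_1,u_2\}$ which are distinct modulo $\ZZ$. The corresponding question for other $r$ was not treated there. By computer experiments Bostan, Weil and Yurkevich enlarged the list for $r=5$ to nine pairs (see \cite{Yur23}). To our knowledge, it has remained open whether this list is complete and what happens for general $r$.

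In this paper we solve the integrality problem for the twists of an arbitrary algebraic series, and deduce the answers to these questions. Let $f\in\Qb[[x]]$ be algebraic, let $V$ be the vector space spanned by its branches, and set $\rho=\dim V$. At a point $b\in\PP^1$, with the local coordinate $t=x-b$ or $t=1/x$, the space $V$ has a basis of functions of the form $t^{\gamma}\cdot(\text{a Laurent series in }t)$. The $\rho$ classes $\gamma\in\QQ/\ZZ$ are the local exponents at $b$. We denote by
\begin{equation}
\alpha_1,\dots,\alpha_\rho,\qquad \beta_1,\dots,\beta_\rho,\qquad \gamma_1,\dots,\gamma_\chi
\end{equation}
the exponents at $0$, those at $\infty$, and the non-zero ones at all the points of $\CC^*$, respectively, counted with multiplicities.

\begin{definition}
An algebraic function is said to be pure if none of its Puiseux expansions at the points $b\in\CC^*$ contains a term $(x-b)^{-j}$ with $j\in\ZZ_{>0}$.
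\end{definition}

For instance, a function without poles over $\CC^*$ is pure. If $f$ is pure and is not a polynomial, then $\chi\geq1$. Let $M$ be a common denominator of the exponents and of the parameters $u_i,v_i$. For $t\in\RR$ let $\{t\}\in[0,1)$ and $\ang{t}\in(0,1]$ be its representatives modulo $\ZZ$. For an integer $k$ prime to $M$ we define two step functions of period one by
\begin{align}
\ell_k(s)&=\rho+\sum_{i=1}^{\chi}\{-k\gamma_i\}-\sum_{i=1}^{\rho}\{k\alpha_i+s\}-\sum_{i=1}^{\rho}\{k\beta_i-s\},\label{eq:ell}\\
\Delta_k(s)&=\sum_{i=1}^q\bigl(\fl{s-\ang{ku_i}}-\fl{s-\ang{kv_i}}\bigr).
\end{align}
The first depends only on $f$ and the second only on $h$. Our main result compares them.

\begin{theorem}\label{MT-1}
Let $f\in\Qb[[x]]$ be an algebraic series which is not a polynomial.
\begin{enumerate}
\item[\rm(i)] If $f$ is pure, then $f^h$ is essentially globally bounded if and only if
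\begin{equation}\label{eq:main}
\ell_k(s)-\chi\Delta_k(s)\leq\chi
\end{equation}
for all $k$ prime to $M$ and all $s\in\RR\setminus\frac1M\ZZ$.
\item[\rm(ii)] If $f$ is not pure, then $f^h$ is essentially globally bounded if and only if $\Delta_k(s)\geq0$ for all such $k$ and $s$.
\end{enumerate}
\end{theorem}

We shall see that $0\leq\ell_k(s)\leq\chi$. Thus \eqref{eq:main} is Christol's condition $\Delta_k\geq0$, except that the value $-1$ is allowed on the intervals where $\ell_k$ vanishes. For the proof we write $a_n$ as a residue and identify $\ell_k(s)$ with the dimension of the target of an iterated Cartier operator. The study of expansion coefficients by this operator is classical (see e.g.\ Katz \cite{Kat85}). What we need is that each iterate whose target vanishes contributes one more factor $p$ to $a_n$, and that the resulting bound is sharp.

In Section \ref{sec:alg} we combine Theorem \ref{MT-1} with the Hodge theory of Mellin transforms. For a pure $f$ with irreducible $V$ and $\chi\geq2$, we characterize the essentially algebraic twists and show that they are finite in number (Theorem \ref{MT-2}). We then classify the integral normalizations of the $r$-spin numbers for every $r\geq4$ (Theorem \ref{MT-3}). The list of nine pairs for $r=5$ turns out to be complete. Exceptional normalizations exist also for $r=4$ and $r=6$, and never for $r\geq7$. We do not try to find the smallest polynomial factor $Q$ in these statements.

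\section{Preliminaries}\label{prelim}

This section fixes the notation and collects the tools for the proofs. Shifting the parameters, we assume until the end of the proof of Theorem \ref{MT-2} that $u_i,v_i\in(0,1]$. Let $\pi\colon C\to\PP^1$ be the Galois closure of the covering defined by $f$, let $G$ be its Galois group, and let $P_0\in C$ be a point over $0$ at which $f$ has the given expansion. The conditions in Theorem \ref{MT-1} do not change when $M$ is replaced by a multiple, so we assume that $|G|$ divides $M$. For a prime $p\nmid M$ and $j\geq1$ we denote by $k_j$ an inverse of $p^j$ modulo $M$.

\subsection{Hypergeometric terms}

The function $\Delta_k$ is right continuous, vanishes on $[0,1/M)$ and satisfies $|\Delta_k|\leq q$. Let $\mu$ be the number of integers among the $u_i$ minus the number of integers among the $v_i$. Then
\begin{equation}\label{eq:symD}
\Delta_k(s)+\Delta_{-k}(-s)=-\mu\qquad(s\notin\tfrac1M\ZZ).
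\end{equation}
Indeed, $\fl{s-\ang{u}}+\fl{-s-\ang{-u}}$ is equal to $-3$ if $u\in\ZZ$ and to $-2$ otherwise.

\begin{lemma}[cf.\ \cite{Chr86}]\label{lem:val}
For a prime $p\nmid M$ we have $\ord_p h_n=\sum_{j\geq1}\Delta_{k_j}(n/p^j)$.
\end{lemma}

\begin{proof}
For $u\in(0,1]\cap\frac1M\ZZ$, the factors of $(u)_n$ divisible by $p^j$ are the numbers $p^jw$ with $w\equiv k_ju$ modulo $\ZZ$ and $0<w\leq n/p^j$. There are $\fl{n/p^j-\ang{k_ju}}+1$ of them.
\end{proof}

\subsection{The $\SD$-module of an algebraic series}

Set $\theta=x\,d/dx$ and $\SD=\Qb[x,x^{-1}]\langle\theta\rangle$. We identify $V$ with the $G$-module $\Qb[G]f\subset\Qb(C)$. The annihilator of $f$ in $\Qb[G]$ is of the form $\Qb[G](1-e)$ for an idempotent $e$. Then $ef=f$ and $V\simeq\Qb[G]e$, so that $eH\simeq\Hom_G(V,H)$ for any $G$-module $H$. If $\sigma\in G$ fixes $P_0$, then $\sigma f=f$ and hence
\begin{equation}\label{eq:inertia}
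\sigma e=e.
\end{equation}
Therefore expansion at $P_0$ embeds $\SN:=e\,\Qb(C)$ into $\Qb((x))$.

\begin{lemma}\label{lem:Dmod}
If $f$ is pure, then $\SD f$ is the set of all pure elements of $\SN$. If moreover $V$ is irreducible, then $\SD f$ is simple.
\end{lemma}

\begin{proof}
By the normal basis theorem $\SN$ has dimension $\rho$ over $\Qb(x)$. The minimal differential equation of $f$ has order $\rho$, so the derivatives of $f$ span $\SN$. The completion of $\SN$ at $b\in\Qb^*$ is a direct sum of modules $t^\gamma\Qb((t))$. An element is pure if and only if, for each $b$, its components with $\gamma=0$ lie in $\Qb[[t]]$. Hence the pure elements form the middle extension of $\SN$ to the multiplicative group (see \cite[Section 2.9]{Kat90}). As $\SN$ is semisimple, this is a direct sum of simple $\SD$-modules of positive rank, one for each irreducible summand of $V$. Its submodule $\SD f$ has full rank and so is equal to it.
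\end{proof}

\subsection{Differential forms on Galois coverings}

For a divisor $D$ on $C$ we write $L(D)=H^0(C,\SO(D))$ and $\Omega(D)=H^0(C,\Omega^1(D))$. Let $Z$ be the reduced divisor $\pi^{-1}(\{0,\infty\})$. For $s\in\RR$ we set
\begin{equation}
D(s)=\fl{s\cdot\dv(x)},
\end{equation}
where the integral part is taken coefficientwise. Note that $-\deg Z<\deg D(s)\leq0$. For $k$ prime to $M$ let $V_k$ be the Galois conjugate of $V$ with character $\sigma\mapsto\operatorname{tr}(\sigma^k\mid V)$. We need the following form of the Chevalley-Weil formula \cite{CW34}.

\begin{lemma}\label{lem:CW}
For $s\notin\frac1M\ZZ$ we have $\dim\Hom_G\bigl(V_k,\Omega(Z+D(s))\bigr)=\ell_k(s)$.
\end{lemma}

\begin{proof}
This is the space of sections of the vector bundle $\Hom_G(V_k,\pi_*\Omega^1(Z+D(s)))$ of rank $\rho$ on $\PP^1$. Its $H^1$ vanishes because $\deg(Z+D(s))>0$. Write the forms as $\varphi\,dx/x$ and diagonalize the local monodromies of $V_k$. The exponents of $\varphi$ must be $\geq-s$ at $0$, $\geq s$ at $\infty$, and $>-1$ at the other points. So the least admissible ones are
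\[
-s+\{k\alpha_i+s\},\qquad s+\{k\beta_i-s\},\qquad -\{-k\gamma_i\},
\]
together with zeros. The degree of the bundle is minus their sum, as one sees by taking the determinant of $\rho$ independent rational sections. The assertion follows from the Riemann-Roch theorem.
\end{proof}

Directly from \eqref{eq:ell} we get
\begin{equation}\label{eq:syml}
\ell_k(s)+\ell_{-k}(-s)=\chi\qquad(s\notin\tfrac1M\ZZ).
\end{equation}
In particular $\ell_k(s)$ is an integer between $0$ and $\chi$.

\subsection{The Cartier operator}

Our reference for this subsection is \cite{Ser58}. On a smooth projective curve over a perfect field of characteristic $p$, the Cartier operator is given in any local coordinate $t$ by
\begin{equation}\label{eq:cartier}
\Car\Bigl(\sum_ib_it^i\frac{dt}{t}\Bigr)=\sum_ib_{pi}^{1/p}\,t^i\frac{dt}{t}.
\end{equation}
It commutes with the automorphisms of the curve and satisfies
\[
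\Car(H^p\eta)=H\,\Car\eta,\qquad(\Res\Car\eta)^p=\Res\eta,\qquad\Car^i(H^{p^i-1}dH)=dH.
\]

\begin{lemma}\label{lem:cartier}
Let $S$ be a reduced divisor and $D$ a divisor supported in $S$. Then $\Car$ maps $\Omega(S+D)$ to $\Omega(S+\fl{D/p})$, and the following hold.
\begin{enumerate}
\item[\rm(i)] If $H^1(\SO(D))=0$, this map is surjective.
\item[\rm(ii)] If $H^1(\SO(\fl{D/p}))=0$, its kernel is $dL(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cartier}, the $p$-th power map, $d$ and $\Car$ form an exact sequence of sheaves
\[
0\to\SO(\fl{D/p})\to\SO(D)\to\Omega^1(S+D)\to\Omega^1(S+\fl{D/p})\to0.
\]
Split it into two short exact sequences and take cohomology.
\end{proof}

\subsection{Mellin transforms and Hodge theory}\label{sec:mellin}

The results of this subsection are used only in Section \ref{sec:alg}. Here we extend the scalars of $\SD$ to $\CC$. The modules $x^s\CC[x,x^{-1}]$ are called Kummer modules. The Mellin transform of a holonomic $\SD$-module $N$ is the difference module $\Mel(N)=\CC(\theta)\otimes_{\CC[\theta]}N$. We denote by $H(N,s)$ the first de Rham cohomology of $N\otimes x^s$ on $\CC^*$. We call $s$ generic if it avoids finitely many classes modulo $\ZZ$, which depend on the modules considered.

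\begin{proposition}[Loeser-Sabbah \cite{LS91}, Gabber-Loeser \cite{GL96}]\label{prop:mellin}
For regular holonomic $\SD$-modules the following hold.
\begin{enumerate}
\item[\rm(i)] The functor $\Mel$ is exact, and the simple modules that it kills are the Kummer modules. It sends the other simple modules to simple and pairwise non-isomorphic difference modules.
\item[\rm(ii)] Multiplicative convolution is exact modulo extensions of Kummer modules, and $\Mel$ transforms it into the tensor product over $\CC(\theta)$.
\item[\rm(iii)] For generic $s$, the cohomology of $N\otimes x^s$, with or without compact supports, reduces to $H(N,s)$. Its dimension is $\dim\Mel(N)$.
\end{enumerate}
\end{proposition}

Let $\VV$ be an irreducible complex summand of a polarizable rational variation of Hodge structure on a Zariski open subset of $\CC^*$, with quasi-unipotent local monodromies. Let $N$ be the middle extension of the associated regular connection. For generic $s\in\QQ$ the space $H(N,s)$ has a Hodge filtration $F$. By a Hodge index we mean an integer $i$ with $\mathrm{gr}_F^i\neq0$.

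\begin{lemma}\label{lem:hodge}
Assume that $N$ is not a Kummer module, and let $i_-$ and $i_+$ be the least and the greatest Hodge indices of $\VV$. Then the Hodge indices of $H(N,s)$ lie in $[i_-,i_++1]$. Each of $i_-$ and $i_++1$ occurs for all generic rational $s$ in some open interval.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the Hodge bundle $F^{i_+}$ of $\VV$. By Zucker \cite{Zuc79} and Saito \cite{Sai91}, the indices lie in the given range, and $F^{i_++1}H(N,s)$ is the space of holomorphic $1$-forms with values in $\mathcal F\otimes x^s$ whose coefficients of $dt$ have exponents $>-1$ at all the punctures. As in Lemma \ref{lem:CW}, the Riemann-Roch theorem bounds its dimension from below by the step function
\[
\pardeg\mathcal F+\rk\mathcal F+\sum\{-\gamma\}-\sum\{\alpha+s\}-\sum\{\beta-s\}.
\]
Here $\alpha,\beta,\gamma$ run over the exponents of the parabolic structure induced on $\mathcal F$ at $0$, at $\infty$ and at the points of $\CC^*$. The mean value of this function is $\pardeg\mathcal F+\sum\{-\gamma\}$.

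The parabolic degree of $\mathcal F$ is positive unless $\mathcal F$ is flat (see \cite{Sim90}). If $\mathcal F$ is flat, it is the whole bundle and $\VV$ is unitary. Then some $\gamma$ is non-zero, since $N$ is not a Kummer module. In both cases the mean value is positive, which proves the assertion for $i_++1$. For $i_-$ we apply this to the complex conjugate of $\VV$.
\end{proof}

\section{Proof of Theorem \ref{MT-1}}\label{sec:proof}

We first bound the valuations of $a_n$ from below and from above. The theorem is then deduced, and the section ends with some examples.

Set $\omega=f\,dx/x$, so that $\Res_{P_0}(x^{-n}\omega)$ is $a_n$ times the ramification index at $P_0$. Let $B\subset C\setminus Z$ be a non-empty finite $G$-stable set containing the poles of $\omega$ outside $Z$, and set $S=Z+B$. If $f$ is pure, then $x^{-n}\omega$ has no residues on $B$ for any $n$. Choose a polynomial $\Pi(x)\neq0$ such that $\Pi\omega$ is regular outside $Z$. Let $g_C$ be the genus of $C$, and fix an integer $\kappa$ such that
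\begin{equation}
\kappa\geq2g_C+\deg Z,\qquad\omega\in\Omega(S+\kappa S),\qquad\Pi\omega\in\Omega(Z+\kappa Z).
\end{equation}

Let $K$ be a number field containing the $M$-th roots of unity over which all our data are defined. For a prime $\pp$ of $K$ above $p$, let $R$ be its local ring and $\FF$ its residue field. After discarding finitely many $\pp$, we may assume the following. We have $p>\kappa$ and $p>M$, the element $p$ is a uniformizer of $R$, and $e\in R[G]$. The covering $\pi$ has good reduction over $R$, the points of $S$ give disjoint sections, and $\omega$ and $\Pi\omega$ are integral. We use the subscripts $R$ and $\FF$ for sections over this model and over its special fiber, and a bar for reduction. When $H^1$ of a line bundle vanishes on the special fiber, its sections over $\FF$ lift to $R$.

Let $e_j\in\FF[G]$ be obtained from $\bar e$ by taking the $p^j$-th roots of its coefficients. Then $\Car^j\bar e=e_j\Car^j$, and $\FF[G]e_j$ is the reduction of $V_{k_j}$. Since $p\nmid|G|$, Lemma \ref{lem:CW} gives
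\begin{equation}\label{eq:modp}
\dim e_j\Omega_\FF(Z+D(s))=\ell_{k_j}(s)\qquad(s\notin\tfrac1M\ZZ).
\end{equation}
We say that $j\geq1$ is regular for $n$ if the distance from $n/p^j$ to $\frac1M\ZZ$ is greater than $\kappa/p^j$. The ramification indices divide $M$, so in this case
\begin{equation}\label{eq:regular}
\fl{(n\dv(x)+\kappa Z)/p^j}=D(n/p^j).
\end{equation}

\begin{proposition}\label{prop:lower}
Assume that $f$ is pure. Then for almost all $\pp$ and all $n\geq0$ we have
\[
\ord_\pp a_n\geq\#\{j\geq1\mid j\text{ is regular for }n\text{ and }\ell_{k_j}(n/p^j)=0\}.
\]
\end{proposition}

\begin{proof}
Let $j_1<j_2<\cdots$ be the elements of this set. Put $j_0=0$ and $D=n\dv(x)+\kappa Z$. We construct inductively forms
\[
\eta_t\in e\,\Omega_R(S+D+\kappa p^{j_t}B)
\]
such that $x^{-n}\omega-p^t\eta_t$ is exact over $K$. Taking the residues at $P_0$ then proves the proposition. We start from $\eta_0=x^{-n}\omega$.

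Assume that $\eta_t$ is given and set $j=j_{t+1}$. Like $x^{-n}\omega$, the form $\eta_t$ has no residues on $B$. Since $\kappa p^{j_t}<p^j$, the form $\Car^j\bar\eta_t$ has at most simple poles on $B$, and so it is regular there. By \eqref{eq:regular} it lies in $e_j\Omega_\FF(Z+D(n/p^j))$. Hence $\Car^j\bar\eta_t=0$ by \eqref{eq:modp}.

For $0\leq i\leq j$ we set
\[
E_i=\fl{D/p^i}+\kappa p^{j-i}B.
\]
Then $E_{i+1}=\fl{E_i/p}$ for $i<j$. We also have $p^iE_i\leq E_0$ and $\deg E_i\geq\kappa-\deg Z\geq2g_C$. Suppose that $\xi\in\Omega_\FF(S+E_0)$ is killed by $\Car^{i+1}$ for some $i<j$. By Lemma \ref{lem:cartier} (ii) we have $\Car^i\xi=dH$ with $H\in L_\FF(E_i)$. Then $\xi-H^{p^i-1}dH$ belongs to $\Omega_\FF(S+E_0)$ and is killed by $\Car^i$.

We apply this to $\bar\eta_t$ for $i=j-1,\dots,0$ and lift the functions so obtained to $H_i\in L_R(E_i)$. This gives
\[
\eta_t-\sum_{i=0}^{j-1}H_i^{p^i-1}dH_i=p\,\eta',\qquad\eta'\in\Omega_R(S+E_0).
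\]
Over $K$ each form $H_i^{p^i-1}dH_i=p^{-i}d(H_i^{p^i})$ is exact. Applying $e$, we see that $\eta_t-p\,e\eta'$ is exact. So we may take $\eta_{t+1}=e\eta'$.
\end{proof}

For $k$ prime to $M$ and $s\notin\frac1M\ZZ$, put $\varepsilon_k(s)=1$ if $f$ is pure and $\ell_k(s)=0$, and put $\varepsilon_k(s)=0$ otherwise.

\begin{proposition}\label{prop:upper}
Let $I$ be a connected component of $(0,1)\setminus\frac1M\ZZ$, let $\varepsilon$ be the value of $\varepsilon_k$ on $I$, and let $Q\neq0$ be a polynomial over $K$. Then for almost all $\pp$ with $kp\equiv1$ modulo $M$ there exists an integer $0\leq n<p^2/M$ such that
\[
\{n/p\}\in I,\qquad\ord_\pp(Q(n)a_n)\leq\varepsilon.
\]
\end{proposition}

\begin{proof}
Set $\Lambda=e\,\Omega_R(Z+\kappa Z)$ if $f$ is pure, and $\Lambda=R\omega$ otherwise. If $\varphi\,dx/x$ is regular outside $Z$, then $\varphi$ is pure. So by Lemma \ref{lem:Dmod}, for almost all $\pp$ the module $\Lambda$ has a basis of the form $(P_if)\,dx/x$, with fixed operators $P_i\in\SD$ which are integral at $\pp$. Hence there is an integer $T$ independent of $\pp$ such that
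\begin{equation}\label{eq:window}
\min_{|t|\leq T}\ord_\pp a_{n+t}\leq\ord_\pp\Res_{P_0}(x^{-n}\eta)\qquad(\eta\in\Lambda,\ n\geq T).
\end{equation}

Choose an integer $m$ such that $[m-T-\kappa,m+T+\kappa]\subset pI$ and $Q(m+t)\in R^\times$ for $|t|\leq T$. These conditions exclude a bounded number of the integers in $pI$. It is enough to find $\eta\in\Lambda$ and $0\leq n'\leq2g_C+\deg S$ such that
\begin{equation}\label{eq:goal}
\ord_\pp\Res_{P_0}(x^{-m-pn'}\eta)\leq\varepsilon.
\end{equation}
Indeed, by \eqref{eq:window} one of the integers $n=m+pn'+t$ will then do for large $p$.

First assume that $\varepsilon=0$. We claim that $\xi:=\Car(x^{-m}\bar\eta)$ is non-zero for some $\eta\in\Lambda$. If $f$ is pure, the map
\[
\Car\colon x^{-m}\Omega_\FF(Z+\kappa Z)\longrightarrow\Omega_\FF(Z+D(m/p))
\]
is surjective by \eqref{eq:regular} and Lemma \ref{lem:cartier} (i). The claim then follows from \eqref{eq:modp} and $\ell_k(m/p)>0$. If $f$ is not pure, there is a point $P\in B$ such that $x(P)^m\Res_P(x^{-m}\omega)$ is a non-zero polynomial in $m$. Excluding a bounded number of further values of $m$, we may assume that this residue is a unit. Then the claim holds for $\eta=\omega$.

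In both cases $\xi$ is a non-zero element of $\Omega_\FF(S+D(m/p))$. By \eqref{eq:inertia} it is invariant under the stabilizer of $P_0$. As $m/p<1$, its expansion at $P_0$ has the form $\sum_{n'\geq0}b_{n'}x^{n'}dx/x$. It is a section of a line bundle of degree at most $2g_C-2+\deg S$, so $b_{n'}\neq0$ for some $n'\leq2g_C+\deg S$. Then
\[
\Res_{P_0}(x^{-m-pn'}\bar\eta)=\bigl(\Res_{P_0}(x^{-n'}\xi)\bigr)^p\neq0,
\]
which is \eqref{eq:goal}.

Next assume that $\varepsilon=1$. Then $f$ is pure and is not a polynomial, so it is not rational. Hence we can fix $n_0>\kappa$ such that $\xi_0=x^{-n_0}\Pi\omega$ has a non-zero residue at $P_0$. We may assume that this residue is a unit and that $m\geq n_0$. Write $Z=Z_0+Z_\infty$ according to the value of $x$. The form $\xi_0$ is regular outside $Z_0$.

At each point of $Z_\infty$, expand the primitive of $p\xi_0$ vanishing there in an integral local parameter, and truncate it modulo $x^{-m}$. The integration divides only by integers smaller than $Mp<p^2$, so these jets are integral. The divisor $m\dv(x)+\kappa Z_0$ has degree at least $2g_C$, and so its $H^1$ vanishes. Hence there is a function
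\[
H\in L_R(m\,\pi^*(0)+\kappa Z_0)
\]
with these jets. Then $p\xi_0-dH$ belongs to $x^{-m}\Omega_R(Z+\kappa Z)$. The form $\eta=x^me(p\xi_0-dH)$ lies in $\Lambda$ and satisfies
\[
\Res_{P_0}(x^{-m}\eta)=p\Res_{P_0}\xi_0.
\]
This gives \eqref{eq:goal} with $n'=0$.
\end{proof}

We now prove Theorem \ref{MT-1}. Since $0\leq\ell_k\leq\chi$, the conditions in (i) and (ii) can both be written as
\begin{equation}\label{eq:crit}
\Delta_k(s)+\varepsilon_k(s)\geq0\qquad(k\text{ prime to }M,\ s\notin\tfrac1M\ZZ).
\end{equation}
Suppose that $\sum Q(n)a_nh_nx^n$ is globally bounded, and enlarge $K$ so that it contains the coefficients of $Q$. Given $k$ and $I$, Dirichlet's theorem provides arbitrarily large $p$ with $kp\equiv1$ modulo $M$. Take $n$ as in Proposition \ref{prop:upper}. As $n<p^2/M$, Lemma \ref{lem:val} gives $\ord_ph_n=\Delta_k(n/p)$. The integrality of $Q(n)a_nh_n$ at $\pp$ then yields \eqref{eq:crit} on $I$.

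Conversely, assume \eqref{eq:crit} and set
\[
Q(n)=\prod_{b\in\ZZ,\ |b|\leq M\kappa}(Mn-b)^q.
\]
If $j$ is not regular for $n$, then $p^j$ divides one of the numbers $Mn-b$. So $\ord_pQ(n)$ is at least $q$ times the number of such $j$, and it compensates their terms in Lemma \ref{lem:val}. The terms with regular $j$ are compensated by $\ord_\pp a_n$, by \eqref{eq:crit} and Proposition \ref{prop:lower}. Hence for almost all $\pp$ the numbers $Q(n)a_nh_n$ are all integral at $\pp$.

At each remaining prime their valuations are bounded below by a linear function of $n$. This follows from Eisenstein's theorem, because $M^n(u_i)_n$ is an integer and $M^n(v_i)_n$ divides $(Mn)!$. Finally $h_n$ has at most polynomial growth. Thus $f^h$ is essentially globally bounded. \qed

\medskip

Let us record a consequence of Proposition \ref{prop:lower}. If $f$ is pure and is not a polynomial, then
\begin{equation}\label{eq:nearzero}
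\ell_k(s)>0\qquad(0<s<1/M).
\end{equation}
Otherwise, for a large prime $p$ with $kp\equiv1$ modulo $M$ and any $n>\kappa$, the set in that proposition would be infinite, and $a_n$ would vanish.

In the following examples the criterion can be compared with classical formulas.

\begin{example}\label{ex:first}
\begin{enumerate}
\item[\rm(i)] The series $f=1/(1-x)$ is not pure, and Theorem \ref{MT-1} (ii) is Christol's criterion up to a polynomial factor. The series $f=(1-x)^{-a}$ with $a\in\QQ\setminus\ZZ$ is pure. For it, $\ell_k$ vanishes on $(\ang{ka},1)$, in accordance with Lemma \ref{lem:val} for $a_n=(a)_n/n!$.

\item[\rm(ii)] Let $\lambda\in\Qb\setminus\{0,1\}$ and $f=((1-x)(1-\lambda x))^{-1/2}$. Then $\chi=2$ and $\ell_k=1$. So $f^h$ is essentially globally bounded only when $\sum h_nx^n$ is.

\item[\rm(iii)] Let $f=((1-x)(1-\lambda x))^{-1/4}$. The values of $\ell_k$ on $(0,\frac12)$ and $(\frac12,1)$ are $1,0$ for $k\equiv1$ and $2,1$ for $k\equiv3$ modulo $4$. For $h_n=(u)_n/(\frac12)_n$ the criterion says that $\ang{ku}\leq\frac12$ whenever $k\equiv3$ modulo $4$. It holds for $u=\frac34,\frac7{12},\frac{11}{12}$, although $\sum h_nx^n$ is not globally bounded. In fact
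\[
f^h=(1-\lambda x)^{-u}\,{}_2F_1\Bigl(u,\frac14;\frac12;\frac{(1-\lambda)x}{1-\lambda x}\Bigr),
\]
and these values give one dihedral and two tetrahedral functions in Schwarz's list.
\end{enumerate}
\end{example}

\section{Algebraic twists and $r$-spin intersection numbers}\label{sec:alg}

Let $f$ be pure with irreducible $V$. If $\chi=1$, its coefficients satisfy a recurrence of order one, and we are in the hypergeometric case of \cite{BH89}. The remaining case is settled by the next theorem.

\begin{theorem}\label{MT-2}
Assume that $f$ is pure, $V$ is irreducible and $\chi\geq2$. Then $f^h$ is essentially algebraic if and only if it is essentially globally bounded and there are as many integers among the $u_i$ as among the $v_i$. Up to multiplication by rational functions of $n$, there are only finitely many such terms $h_n$.
\end{theorem}

As in \cite{BH89}, we obtain finite monodromy from integrality and the unitarity of all conjugates. For Hodge numbers of convolutions and of hypergeometric equations, see also Dettweiler-Sabbah \cite{DS13} and Fedorov \cite{Fed18}.

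\begin{proof}
Cancelling factors, we assume that $u_i\neq v_j$ for all $i,j$. We work over $\CC$. The module $\SL=\SD f$ is simple by Lemma \ref{lem:Dmod}, and $\dim\Mel(\SL)=\chi$ by the Euler characteristic formula. Set
\[
\SB_i=\SD\cdot x^{1-v_i}(1-x)^{v_i-u_i-1}.
\]
Its generator is killed by $(\theta+v_i-1)-x(\theta+u_i)$. So $\Mel(\SB_i)$ is the difference module of rank one of the sequence $(u_i)_n/(v_i)_n$. By Proposition \ref{prop:mellin}, the convolution $\SL*\SB_1*\cdots*\SB_q$ has exactly one composition factor $\SP$ which is not a Kummer module. Termwise multiplication of sequences gives an isomorphism
\begin{equation}\label{eq:MelP}
\Mel(\SP)\simeq\Mel(\SL)\otimes\bigotimes_i\Mel(\SB_i)\simeq\Mel(\SD f^h).
\end{equation}
As $\chi\geq2$, the simple module $\SP$ is not supported at a point. So it is the middle extension of an irreducible local system $\VV$.

The local systems of $\SL$ and of the $\SB_i$ have finite monodromy and are defined over $E=\QQ(\zeta)$, where $\zeta=\exp(2\pi\sqrt{-1}/M)$. Let us form their convolution in the category of mixed Hodge modules with an action of $E$ (see \cite{Sai90}) and pass to the graded pieces of the weight filtration. We find that $\VV$ is defined over $E$, preserves a lattice over its ring of integers, and underlies a polarizable variation of Hodge structure. Let $\VV_k$ be its conjugate by $\zeta\mapsto\zeta^k$, and $\SP_k$ the corresponding $\SD$-module. It is obtained in the same way from the modules $\SL_k$ and $\SB_{i,k}$ attached to $V_k$ and to $(ku_i,kv_i)$.

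The monodromy of $\VV$ is finite if and only if each $\VV_k$ has a single Hodge index. Indeed, in that case all the polarizations are definite, and a lattice is preserved. Conversely, if the monodromy is finite, then the Hodge bundles are flat, and each $\VV_k$ is irreducible.

For generic $s\in\QQ$ the K\"unneth formula gives a filtered isomorphism
\begin{equation}
H(\SP_k,s)\simeq H(\SL_k,s)\otimes\bigotimes_iH(\SB_{i,k},s).
\end{equation}
The first factor has Hodge indices in $\{0,1\}$. Its subspace $F^1$ is the space in Lemma \ref{lem:CW} and has dimension $\ell_k(s)$. By the same formula in rank one, the Hodge index of the line $H(\SB_{i,k},s)$ is
\[
\{ku_i-kv_i\}+\{s-ku_i\}-\{s-kv_i\}.
\]
The sum of these numbers over $i$ is $-\Delta_k(s)$ plus a constant. So, up to a sign and a translation, the set of all Hodge indices of the spaces $H(\SP_k,s)$ is
\[
\Sigma_k=\{\Delta_k(s)\mid\ell_k(s)>0\}\cup\{\Delta_k(s)+1\mid\ell_k(s)<\chi\},
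\]
where $s\notin\frac1M\ZZ$. These sets have the following properties.
\begin{enumerate}
\item[(a)] By Lemma \ref{lem:hodge} we have $\max\Sigma_k-\min\Sigma_k\geq1$. Equality holds for all $k$ if and only if $\VV$ has finite monodromy.
\item[(b)] By \eqref{eq:nearzero} we have $0\in\Sigma_k$. So by Theorem \ref{MT-1}, the twist $f^h$ is essentially globally bounded if and only if $\min\Sigma_k=0$ for all $k$.
\item[(c)] By \eqref{eq:symD} and \eqref{eq:syml} we have $\Sigma_{-k}=1-\mu-\Sigma_k$.
\end{enumerate}

Suppose that $Q(\theta)f^h$ is algebraic for some $Q\neq0$. Then it is globally bounded. By \eqref{eq:MelP} the module $\SP$ is a composition factor of $\SD Q(\theta)f^h$, so $\VV$ has finite monodromy. By (a) and (b) we get $\Sigma_k=\{0,1\}$ for all $k$, and (c) gives $\mu=0$.

Conversely, suppose that $f^h$ is essentially globally bounded and $\mu=0$. Then $\Sigma_k=\{0,1\}$ by (b) and (c), and $\VV$ has finite monodromy by (a). It remains to pass from $\SP$ to the series itself. After our cancellation no parameter is an integer, so $h_n$ is defined and non-zero for all $n\in\ZZ$. Termwise multiplication by $h_n$ is therefore an automorphism $\Phi$ of $\CC((x))$. For any $P\in\SD$ there is a polynomial $A$ without integral roots such that $A(\theta)\Phi^{-1}P\Phi\in\SD$. Hence if $\SD f^h$ contained a non-zero Laurent polynomial, so would $\SD f$. This is impossible, because $\SD f$ is simple and is not a Kummer module.

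Thus $\SD f^h$ has no $\CC[\theta]$-torsion. By \eqref{eq:MelP}, both $\SD f^h$ and $\SP$ embed into $\Mel(\SP)$, and so $Q(\theta)f^h\in\SP$ for some polynomial $Q\neq0$. As $\SP$ is regular with finite monodromy, $Q(\theta)f^h$ is algebraic. The polynomials $Q$ for which $Q(\theta)f^h$ is algebraic form an ideal stable under $\operatorname{Aut}(\CC/\Qb)$. So we may choose $Q$ over $\Qb$.

Let us prove the finiteness. We claim that $0<\ell_1<\chi$ on some open interval $I$. Otherwise $\ell_1/\chi-1$ would be an integer-valued periodic step function with rational jumps, vanishing on $(0,1/M)$ by \eqref{eq:nearzero}. It would be the function $\Delta_1$ of some hypergeometric term. For that term we would have $\Sigma_1=\{0\}$, contrary to (a).

Let $M_0$ be a common denominator of the exponents of $f$, and assume that $f^h$ is essentially algebraic. Since $\Sigma_k=\{0,1\}$, we have $|\Delta_k|\leq1$, and $\Delta_k=0$ on $I$ whenever $k\equiv1$ modulo $M_0$. For any parameter $w$ of $h$, the function $\Delta_k$ jumps at $kw$. So $kw\notin I+\ZZ$ for all these $k$. If $N$ is the denominator of $w$, the numerators of these fractions $kw$ run over the integers prime to $N$ in one residue class modulo $\gcd(N,M_0)$. By inclusion and exclusion, at least $|I|\varphi(N)/M_0-2^{\nu(N)}$ of the fractions lie in $I$. Here $\varphi$ is Euler's function and $\nu(N)$ is the number of prime divisors of $N$. Hence $N$ is bounded. Finally, the inequality $|\Delta_1|\leq1$ shows that each parameter occurs at most twice.
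\end{proof}

We now turn to the $r$-spin numbers. Let $r\geq4$. For $g\geq1$ with $r\nmid2g-1$, the dimension constraint leaves exactly one of Witten's one-point $r$-spin intersection numbers in genus $g$. Following \cite{DYZ23} we denote it by $\tau_g$, and we set $\tau_0=1$. Put $d=1$ for even $r$ and $d=2$ for odd $r$. Fix an integer $0\leq g_0<dr/2$ with $r\nmid2g_0-1$, and set
\begin{equation}
g(n)=g_0+\frac{dr}{2}\,n,\qquad c=\frac{2g_0-1}{dr}.
\end{equation}
Consider the polynomial
\begin{equation}
W(y)=\frac{(y+1)^{r+1}-(y-1)^{r+1}}{2(r+1)},
\end{equation}
and let $y(\lambda)=\sum_{g\geq0}y_g\lambda^{(1-2g)/r}$ be the solution of $W(y)=\lambda$ with $y_0=1$. All that we need about $\tau_g$ is the formula of Br\'ezin-Hikami \cite{BrH07} (see also \cite{LVX17}), in the algebraic form due to \cite{DYZ23}. It says that there are non-zero algebraic constants $A_1,A_2$ such that
\begin{equation}\label{eq:BH}
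\tau_{g(n)}=A_1A_2^n\,\frac{y_{g(n)}}{(dc)_{dn}}\qquad(n\geq1).
\end{equation}
Thus exactly $d$ Pochhammer symbols $(u_i)_n$ are needed to turn $\tau_{g(n)}$ into a sequence of exponential size.

\begin{theorem}\label{MT-3}
Let $r\geq4$ and $u_1,\dots,u_d\in\QQ\setminus\ZZ_{\leq0}$. The series
\[
\sum_{n\geq0}(u_1)_n\cdots(u_d)_n\,\tau_{g(n)}\,x^n
\]
is essentially globally bounded if and only if no $u_i$ is an integer and one of the following conditions holds modulo $\ZZ$.
\begin{enumerate}
\item[\rm(i)] $r$ is even and $u_1=c$, or $r$ is odd and $\{u_1,u_2\}=\{c,c+\frac12\}$.
\item[\rm(ii)] $r\in\{4,6\}$ and $u_1=c\pm\frac16$, or $r=4$ and $u_1=\frac12$.
\item[\rm(iii)] $r=5$ and $\{u_1-c-\frac12,\,u_2-c-\frac12\}$ is one of the pairs
\[
\{\pm\tfrac16,\tfrac12\},\qquad\{\pm\tfrac15,\pm\tfrac25\},\qquad\{\pm\tfrac1{12},\pm\tfrac5{12}\},
\]
where the signs are independent.
\end{enumerate}
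In all these cases the series is essentially algebraic.
\end{theorem}

\begin{proof}
Set $f=\sum_ny_{g(n)}x^n$. By \eqref{eq:BH} we have to study the twist of $f$ by
\[
h_n=\frac{(u_1)_n}{(c)_n}\quad(d=1),\qquad h_n=\frac{(u_1)_n(u_2)_n}{(c)_n(c+\frac12)_n}\quad(d=2).
\]
The parameters in the denominators are not integers. Let $U$ be the space spanned by the branches of $y(\lambda)$, and put $x=\lambda^{-d}$. Since $W(-y)=(-1)^rW(y)$, the space $U$ is stable under analytic continuation in $x$. The critical points of $W$ are simple, and the critical values are
\[
\frac{(-1)^j}{(r+1)\bigl(\sqrt{-1}\,\sin(\pi j/r)\bigr)^r}\qquad(1\leq j\leq r-1).
\]
None of them is zero.

Assume that $r$ is odd. Then the critical values are distinct, so the monodromy group in $\lambda$ is the symmetric group. The sum of the branches is zero, and hence $U$ is its standard representation of dimension $r-1$. In the variable $x$ there are $(r-1)/2$ singular points in $\CC^*$, each with one non-zero exponent $\frac12$. The exponents at $x=0$ are the classes $j/(2r)$ with $j$ odd and $r\nmid j$. The monodromy at $x=\infty$ is minus the permutation $y\mapsto-y$ of the roots of $W$, and has trace zero on $U$. So the exponents there are $0$ and $\frac12$, each $(r-1)/2$ times.

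Assume that $r$ is even. Then the branches form $r/2$ pairs $\pm y$, which are permuted transitively. There are $r/2$ distinct critical values. The one at $y=0$ changes the sign in one pair, and each of the others exchanges two pairs. So $U$ is irreducible of dimension $r/2$, and each critical value gives one non-zero exponent $\frac12$. The exponents at $x=0$ are the classes $j/r$ with $j$ odd, and those at $x=\infty$ are zero.

In both cases $x^cf$ is the component of $y(\lambda)$ in an eigenspace of the monodromy at $\lambda=\infty$. It is non-zero, since this monodromy permutes the branches cyclically. Therefore $f$ is pure, $V=x^{-c}U$ is irreducible, and $\chi=\fl{r/2}\geq2$. Take $M$ divisible by $2r$. The exponents of $U$ at each point are permuted by multiplication by $k$, so $\ell_k(s)$ depends only on $t=s-kc$. By \eqref{eq:ell} it vanishes for small $t>0$. It increases by one at the exponents of $U$ at $0$, and drops by $\chi$ at the points of $\frac1d\ZZ$. Hence it vanishes exactly for
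\[
t\in(0,\tfrac1r)\quad(d=1),\qquad t\in(0,\tfrac1{2r})\cup(\tfrac12,\tfrac12+\tfrac1r)\quad(d=2)
\]
modulo $\ZZ$.

Let $J_1(k)$ be the closed interval with center $\ang{kc}$ and radius $1/(dr)$. For $d=2$ let $J_2(k)$ be the one with center $\ang{kc+\frac12}$ and radius $1/r$. These $d$ intervals are disjoint and contained in $[0,1]$, and $\ell_k$ vanishes on their right halves. The criterion \eqref{eq:crit} thus becomes
\begin{equation}\label{eq:spin}
\#\{i\mid\ang{ku_i}<s\}\geq\#\{i\mid\max J_i(k)<s\}\qquad(s\in(0,1)\setminus\tfrac1M\ZZ).
\end{equation}
Note that $J_i(-k)=1-J_i(k)$. Suppose that some $u_i$ is an integer. Then \eqref{eq:spin} for $k$ and $-k$ shows that the last interval ends at $1$ and the first one begins at $0$. This forces $r=2$ if $d=1$, and $r=3$ if $d=2$. So no $u_i$ is an integer. The last assertion of the theorem now follows from Theorem \ref{MT-2}.

Moreover $\ang{-ku_i}=1-\ang{ku_i}$. So \eqref{eq:spin} holds for $k$ and $-k$ if and only if each interval $J_j(k)$ contains one of the numbers $\ang{ku_i}$. It remains to solve this condition for all $k$. We write $\|t\|$ for the distance from $t$ to $\ZZ$.

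Let $d=1$ and $w=u_1-c$. The condition is $\|kw\|\leq1/r$ for all $k$. Let $N$ be the denominator of $w$. According as $N$ is odd, divisible by $4$, or congruent to $2$ modulo $4$, the integer $(N-1)/2$, $N/2-1$ or $N/2-2$ is prime to $N$. It follows that $\max_k\|kw\|>\frac14$ unless $N=1,4,6$. In these three cases the maximum is $0,\frac14,\frac16$, respectively. This gives (i) and (ii).

Let $d=2$ and $w_i=u_i-c-\frac12$. The condition is that, for each $k$, one of $\|kw_1\|$ and $\|kw_2\|$ is at most $\frac1r$ and the other is at least $\frac12-\frac1{2r}$. In particular, if $N$ is the denominator of $w_i$, then no reduced fraction $a/N$ lies in $(\frac15,\frac25)$. For odd $N\neq1,5$ such a fraction exists with $a$ a power of $2$. For even $N\neq2,6,12$ we can take
\[
a=\begin{cases}
N/4+1&(8\mid N),\\
N/4+2&(N\equiv4\bmod8,\ N\geq20),\\
1&(N=4),\\
\text{the odd one of }(N\pm2)/4&(N\equiv2\bmod4,\ N\geq10).
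\end{cases}
\]
Hence $N\in\{1,2,5,6,12\}$.

For $r\geq7$ the fractions $\frac15$, $\frac16$ and $\frac5{12}$ lie strictly between $\frac1r$ and $\frac12-\frac1{2r}$, so only (i) remains. Let $r=5$. Then $\|kw_i\|\leq\frac15$ for all $k$ if $N=1,6$, and $\|kw_i\|=\frac12$ if $N=2$. If $N=5$ or $12$, then $\|kw_i\|$ passes from one allowed range to the other according to the value at $k$ of the even quadratic character of conductor $N$. These two characters are distinct. Therefore the denominators of $w_1,w_2$ are $\{1,2\}$, $\{6,2\}$, $\{5,5\}$ or $\{12,12\}$, and in these cases the condition for $k=1$ implies it for all $k$. This gives (i) and (iii).
\end{proof}

We close by writing out the exceptional cases.

\begin{example}
\begin{enumerate}
\item[\rm(i)] Let $r=5$. Two of the four pairs $\{\pm\frac15,\pm\frac25\}$ give an integral $u_i$, so there are nine normalizations for each $g_0$. For $g_0=0$ we have $c=-\frac1{10}$, and they are
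\[
\begin{gathered}
\{\tfrac25,\tfrac9{10}\},\quad\{\tfrac15,\tfrac45\},\quad\{\tfrac35,\tfrac45\},\quad\{\tfrac7{30},\tfrac9{10}\},\quad\{\tfrac{17}{30},\tfrac9{10}\},\\
\{\tfrac{19}{60},\tfrac{49}{60}\},\quad\{\tfrac{19}{60},\tfrac{59}{60}\},\quad\{\tfrac{29}{60},\tfrac{49}{60}\},\quad\{\tfrac{29}{60},\tfrac{59}{60}\}.
\end{gathered}
\]
The first three are those of \cite[Theorem 1]{DYZ23}, and the others are those found by Bostan, Weil and Yurkevich. For any other pair of rational numbers modulo $\ZZ$, the series $\sum_n(u_1)_n(u_2)_n\tau_{5n}x^n$ is not globally bounded.

\item[\rm(ii)] Let $r=4$. There are four normalizations for each $g_0$. For $g_0=0$ they are $u_1=\frac34,\frac12,\frac7{12},\frac{11}{12}$ (compare Example \ref{ex:first} (iii)).

\item[\rm(iii)] Let $r=6$. The normalizations are $u_1=\frac56,\frac23$ for $g_0=0$, then $u_1=\frac16,\frac13$ for $g_0=1$, and $u_1=\frac12,\frac13,\frac23$ for $g_0=2$.
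\end{enumerate}
\end{example}

\end{document}
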